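\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[margin=2.1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ad}{ad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
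\newtheorem*{MThm}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Nonlinear equations with symplectic characteristics]
{Analytic and ultradifferentiable regularity of nonlinear equations\\ with symplectic characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a nonlinear version of the analytic hypoellipticity theorem of Treves and Tartakoff.
A smooth solution of a real-analytic, fully nonlinear equation of second order is analytic
if the principal symbol of the linearization is nonnegative, has constant positive rank and
has a symplectic characteristic set. This set may depend on the solution, and the corank is arbitrary.
The result carries over to regular Roumieu and Beurling classes, quasianalytic or not.
In particular, smooth strictly pseudoconvex hypersurfaces with analytic prescribed Levi curvature
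are analytic, and so are smooth extremals of regular analytic variational problems on Heisenberg
and M\'etivier groups.
\end{abstract}

\maketitle

\section{Introduction}
This paper deals with the regularity of smooth real solutions of a degenerate elliptic equation
\begin{equation}\label{Eq}
F(x,u,Du,D^2u)=0,\qquad x\in\Omega\subseteq\R^n .
\end{equation}
If $F$ is analytic and the equation is elliptic at $u$, then $u$ is analytic.
This is the classical part of Hilbert's nineteenth problem, settled by Bernstein and Petrowsky;
see \cite{Morrey}, and \cite{Friedman} for Denjoy--Carleman classes.
For \emph{linear} equations ellipticity can be relaxed. By the theorem of Treves \cite{Treves} and
Tartakoff \cite{Tartakoff}, extended by M\'etivier \cite{Metivier}, an analytic operator which is
hypoelliptic with loss of one derivative is analytic hypoelliptic if its principal symbol vanishes
exactly to second order on a symplectic manifold. The last condition cannot be omitted \cite{BG}.
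For the present state of the linear theory we refer to \cite{BM1,BM2}.

We ask whether the same geometry forces analyticity for nonlinear equations.
The smooth theory is well developed, see \cite{Xu,Capogna} for quasilinear subelliptic equations and
\cite{CLM,ML} for the equations of prescribed Levi curvature.
The results on analyticity which we know of are much more special.
Tartakoff and Zanghirati \cite{TZ} proved local analyticity for model quasilinear sums of squares of
Grushin type, and Derridj and Tartakoff \cite{DT} proved a global theorem for a class of quasilinear
sums of squares. Fully nonlinear equations modelled on the Baouendi--Grushin operator occur in the
proofs that the free boundary in the thin obstacle problem is analytic \cite{KPS,KRS}.
To our knowledge the local problem has remained open even for quasilinear equations on the
Heisenberg group and for the Levi equation in $\C^2$.
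Our answer, stated precisely in Theorems \ref{MainThm} and \ref{GeneralThm}, is the following.

\begin{MThm}
Let $\cU$ be the analytic class or a regular ultradifferentiable class, and let $u$ be a smooth
solution of \eqref{Eq} with $F$ of class $\cU$. If the principal symbol of the linearization at $u$
is nonnegative and of constant positive rank, and its characteristic set is symplectic,
then $u$ is of class $\cU$.
\end{MThm}

In the linear case, F\"urd\"os \cite{Fuerdoes} extended M\'etivier's theorem to all
semiregular ultradifferentiable classes. His idea is to make the construction once, in the analytic
category, and to show that the analytic object obtained, in his case a parametrix, respects every class.
No cutoff functions in the class are needed, so quasianalytic classes are included.
Our extension to ultradifferentiable classes is in a similar spirit. The parametrix itself is not available, because the linearization of
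\eqref{Eq} and its characteristic set are a priori only smooth. We work with an analytic
majorant equation, whose form does not depend on the class.

To reach this equation we have to localize by means of a derivation, since high derivatives must obey
the chain rule exactly. We use the powers of one vector field $Y$, whose coefficients depend on the jets
of $u$ and which degenerates on the boundary of a ball. In corank one, $Y$ is essentially a contact
vector field. In higher corank the underlying distribution has in general no symmetries.
We therefore construct $Y$ on the cosphere bundle, and control the additional commutators by the fact
that $u$ is constant on the fibres (Step 2 in the proof of Proposition \ref{Iterates}).

Several ingredients have precedents. Correcting a localized derivative by horizontal terms is
Tartakoff's idea \cite{Tartakoff}, and Hamiltonian flows tangent to the characteristic manifold are the
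basis of Sj\"ostrand's proof of the linear theorem \cite{Sjostrand}.
Proving analyticity along flows is related to the parameter trick of Angenent \cite{Angenent}, in
particular to its local form in \cite{KRS}. The rescaled vector fields of Section \ref{Sec:Proof} are of
the type studied in \cite{EMM}. The way we differentiate the equation is familiar from \cite{OR},
and the reduction of ultradifferentiable estimates to analytic majorants is classical for the implicit
function theorem \cite{Komatsu}.

Section \ref{Sec:Results} contains the statements. In Section \ref{Sec:Majorants} we set up the
transfer from analytic majorants to general classes, and in Section \ref{Sec:Iterates} we prove an
abstract estimate for the iterates of a vector field. The vector field is constructed, and the two
theorems are proved, in Section \ref{Sec:Proof}. The applications follow in Section \ref{Sec:Examples}.

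\section{Statement of main results}\label{Sec:Results}
Throughout, functions and vector fields are real.

\begin{Def}
Let $\fM$ be a family of positive sequences $\bM=(M_k)_{k\ge0}$ with $M_0=1$ which is totally ordered by
the pointwise order, and write $m_k=M_k/k!$. A smooth function $f$ is in the Roumieu class
$\E^{\{\fM\}}$ if on each compact set
\[
|\partial^\alpha f|\le Ch^{|\alpha|}M_{|\alpha|}\qquad\text{for all }\alpha,
\]
with some $\bM\in\fM$ and $C,h>0$. It is in the Beurling class $\E^{(\fM)}$ if on each compact set this
holds for all $\bM\in\fM$ and $h>0$, with some $C$.
As in \cite{Fuerdoes}, the class is \emph{semiregular} if every $\bM\in\fM$ satisfies
$m_k^{1/k}\to\infty$ and admits $\bN\in\fM$ and $Q>0$ with $M_{k+1}\le Q^{k+1}N_k$ (Roumieu case),
respectively $N_{k+1}\le Q^{k+1}M_k$ (Beurling case).

A \emph{regular class} $\cU$ is either the analytic class $\CC^\omega$ or a semiregular class for which
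all the sequences $(m_k)$ are logarithmically convex.
\end{Def}

\begin{Rem}
Regular classes contain $\CC^\omega$ and are closed under derivation and composition
(the latter also follows from Lemmas \ref{Envelope} and \ref{Formal}).
The Gevrey classes are regular, as is the quasianalytic class with $m_k=\prod_{j=1}^k\log(j+e)$.
\end{Rem}

We write $j^Ku(x)=(x,(\partial^\alpha u(x))_{|\alpha|\le K})$, so that \eqref{Eq} reads $F(j^2u)=0$.
The linearization at $u$ and, for scalar equations, its principal symbol are
\[
P=\sum_{|\alpha|\le2}\frac{\partial F}{\partial u_\alpha}(j^2u(x))\,\partial^\alpha,\qquad
p(x,\xi)=\sum_{|\alpha|=2}\frac{\partial F}{\partial u_\alpha}(j^2u(x))\,\xi^\alpha .
\]
We put $\Char P=\{(x,\xi):\xi\neq0,\ p(x,\xi)=0\}$.

\begin{Thm}\label{MainThm}
Let $\cU$ be a regular class, let $F$ be of class $\cU$ and let $u\in\CC^\infty(\Omega)$ solve \eqref{Eq}.
Suppose that the quadratic form $p(x,\cdot)$ is nonnegative and has the same positive rank for all
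$x\in\Omega$, and that the manifold $\Char P$ is symplectic. Then $u\in\cU(\Omega)$.
\end{Thm}

The structural hypotheses are imposed only along the given solution.
The theorem is a special case of the next one, which allows systems and symbols of variable rank.
Given $u$ and a point $x_0$, let $\cU[u]$ be the algebra of germs at $x_0$ of the form $G(j^Ku)$,
where $K$ is arbitrary and $G$ is of class $\cU$ near $j^Ku(x_0)$.
For vector fields $L_j=a_j\cdot\partial_x$ we write $[L_i,L_j]=[a_i,a_j]\cdot\partial_x$ and
\[
\omega_{ij}(x,\xi)=[a_i,a_j](x)\cdot\xi=\{a_i\cdot\xi,\,a_j\cdot\xi\}.
\]

\begin{Thm}\label{GeneralThm}
Let $\cU$ be a regular class, let $F$ be an $\R^d$-valued function of class $\cU$, and let $u$ be a
smooth $\R^d$-valued solution of \eqref{Eq} near $x_0$. Suppose that
\begin{equation}\label{Form}
P=\sum_{j=1}^\nu L_j^2+L_0+\sum_{j=1}^\nu B_jL_j+B_0,
\end{equation}
where the vector fields $L_j=a_j\cdot\partial_x$ act on each component, and the vectors $a_j$ and the
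matrices $B_j$ have entries in $\cU[u]$. Put $p=\sum_{j=1}^\nu(a_j\cdot\xi)^2$. Assume that
$p(x_0,\cdot)\not\equiv0$ and that one of the following conditions holds.
\begin{enumerate}
\item[(a)] The matrix $\omega=(\omega_{ij})_{1\le i,j\le\nu}$ is invertible at every point
$(x_0,\xi)\in\Char P$.
\item[(b)] The fields $L_1,\dots,L_\nu$ arise from $\nu$ analytic vector fields through an invertible
matrix over $\cU[u]$, and $\Char P$ is a symplectic manifold on which $p$ vanishes exactly to second order.
\end{enumerate}
Then $u$ is of class $\cU$ near $x_0$.
\end{Thm}

Our first application concerns a smooth real hypersurface $\cS=\{\varrho=0\}\subseteq\C^{N+1}$ with unit
normal $\mathbf n=\nabla\varrho/|\nabla\varrho|$. Let $\kappa=(\kappa_1,\dots,\kappa_N)$ be the
eigenvalues, with respect to the Euclidean metric, of the Levi form of $\varrho$ divided by
$|\nabla\varrho|$. The $j$-th \emph{Levi curvature}, $1\le j\le N$, is the elementary symmetric
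function $s_j(\kappa)$.

\begin{Cor}\label{LeviCor}
Suppose that $s_j(\kappa(z))=g(z,\mathbf n(z))$ on $\cS$, with $g$ in a regular class $\cU$.
If $\cS$ is strictly pseudoconvex, or if $j=1$ and $\cS$ is Levi nondegenerate, then $\cS$ is of class $\cU$.
In particular, a smooth hypersurface of $\C^2$ with constant nonzero Levi curvature is real-analytic.
\end{Cor}

Thus the solutions whose smoothness was proved in \cite{CLM,ML} are analytic when the data are.
The Levi flat hypersurfaces $\operatorname{Im}z_2=h(\operatorname{Re}z_2)$ show that zero curvature
has to be excluded.

\begin{Cor}\label{HilbertCor}
Let $L_1,\dots,L_\nu$ be pointwise independent vector fields of a regular class $\cU$, such that
$\omega(x,\xi)$ is invertible whenever $\xi\ne0$ annihilates all $L_j(x)$.
Let $f(x,z,\zeta)$ be of class $\cU$ with $D^2_\zeta f>0$. Then every smooth scalar critical point of
\[
\int f(x,u,L_1u,\dots,L_\nu u)\,dx
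\]
is of class $\cU$.
\end{Cor}

The condition on the fields holds for local frames of contact and quaternionic contact distributions,
and by definition for the first layer of a M\'etivier group. For instance, smooth positive solutions of
the Yamabe equation on an analytic strictly pseudoconvex CR manifold are analytic.
In the last application the rank of $p$ is not constant.

\begin{Cor}\label{MACor}
Let $u$ be a smooth solution of $\det D^2u=g(j^1u)^2$ in $\Omega\subseteq\R^2$, with $g$ in a regular
class $\cU$. Suppose that at each zero of $g(j^1u)$ we have $D^2u\ne0$, and that the differential of
$g(j^1u)$ there does not vanish on $\ker D^2u$. Then $u\in\cU(\Omega)$.
\end{Cor}

We do not treat equations of higher order, complex equations, or symbols of variable rank other than
those in Theorem \ref{GeneralThm}.

\section{Analytic majorants in general ultradifferentiable classes}\label{Sec:Majorants}
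Fix a regular class $\cU$. We regard $\CC^\omega$ as the Roumieu class with $m_k=1$.
A nonnegative sequence $(y_k)$ is \emph{of type $\cU$} if $y_k\le Ch^km_k$, with the quantifiers
on $\bM$, $h$ and $C$ that define $\cU$.

\begin{Lem}\label{Envelope}
If $(y_k)$ is of type $\cU$, then there is a sequence $(\lambda_k)$ of type $\cU$ such that
$y_k\le\lambda_k$ for $k\ge1$ and
\begin{equation}\label{Super}
1=\lambda_0\le\lambda_1\le\cdots,\qquad \lambda_j\lambda_k\le\lambda_{j+k}.
\end{equation}
\end{Lem}
\begin{proof}
We may assume $y_k\ge1$. Let $\lambda_k$ be the maximum of $y_{k_1}\cdots y_{k_j}$ over all decompositions
$k=k_1+\dots+k_j$ into positive integers. Then \eqref{Super} holds.
Logarithmic convexity gives $m_jm_k\le m_{j+k}$.
In the Roumieu case $y_k\le h^km_k$ for $k\ge1$ with some $\bM$ and $h$, hence $\lambda_k\le h^km_k$.
In the Beurling case, for all $\bM$ and $h$ there is $C$ with $y_k\le\max(C^k,h^km_k)$ for $k\ge1$. Hence
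\[
\lambda_k\le\max_{j\le k}C^jh^{k-j}m_{k-j}\le h^km_k\sup_j\frac{(C/h)^j}{m_j},
\]
and the supremum is finite since $m_j^{1/j}\to\infty$.
\end{proof}

For the rest of this section $(\lambda_k)$ is any sequence satisfying \eqref{Super}. Then
\begin{equation}\label{FdB}
\lambda_{j-1}\lambda_{k_1-1}\cdots\lambda_{k_j-1}\le\lambda_{k-1}\qquad
\text{if }k=k_1+\dots+k_j,\quad k_i\ge1 .
\end{equation}
The sign $\ll$ denotes coefficientwise inequality of formal series in $t$. The letter $\Phi$, with or
without an index, denotes a convergent power series with nonnegative coefficients.

\begin{Lem}\label{Cauchy}
Let $S$ be a formal series with nonnegative coefficients, $S(0)=0$ and $S\ll Ct+S^2\Phi(S)$.
Then $S$ has a convergent majorant which depends only on $C$ and $\Phi$.
\end{Lem}
\begin{proof}
By the analytic implicit function theorem, $\bar S=Ct+\bar S^2\Phi(\bar S)$ has a convergent solution with
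$\bar S(0)=0$. The $k$-th coefficient of $S^2\Phi(S)$ is a polynomial with nonnegative coefficients in
the coefficients of $S$ of order less than $k$. So $S\ll\bar S$ by induction.
\end{proof}

For a formal map $f$ without constant term, let $|f|_k$ be the sum of the moduli of its coefficients
of degree $k$, maximized over the components, and put $f^*=\sum_{k\ge1}|f|_kt^k/\lambda_{k-1}$.

\begin{Lem}\label{Formal}
We have $(f\circ g)^*\ll f^*\circ g^*$. If $f^*\ll\Phi$ and the linear part of $f$ is $\psi\Id$ with
$\psi\ge c>0$, then $(f^{-1})^*$ has a convergent majorant which depends only on $c$ and $\Phi$.
\end{Lem}
\begin{proof}
The first claim follows from \eqref{FdB} and
$|f\circ g|_k\le\sum_j|f|_j\sum_{k_1+\dots+k_j=k}|g|_{k_1}\cdots|g|_{k_j}$.
Write $f=\psi\Id+h$ and $g=f^{-1}$. Then $g=\psi^{-1}(\Id-h\circ g)$, so
$g^*\ll c^{-1}(t+h^*\circ g^*)$. Since $h^*$ vanishes to second order, Lemma \ref{Cauchy} applies.
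\end{proof}

We also need a way of keeping track of lower order terms. For a nonnegative sequence $y$ put
\[
\hat y=\sum_{k\ge1}\frac{y_k}{\lambda_{k-1}}\,t^{k-1}.
\]

\begin{Def}\label{Tame}
Fix a nonnegative sequence $(e_k)_{k\ge1}$ and let $S=t+\hat e-e_1$. A nonnegative sequence $y$ is
\emph{tame} if $\hat y\ll\Phi(S)$ for some $\Phi$. It is a \emph{remainder} if
$\hat y\ll C+Ct+S^2\Phi(S)$ for some $C$ and $\Phi$.
\end{Def}

Both properties are preserved by sums and positive multiples. The sequence $e$ is tame.
As $t\ll S$, remainders are tame and finitely supported sequences are remainders.
We write $r_k$ for the $k$-th term of a remainder, which may change from line to line.

\begin{Lem}\label{Rules}
Let $(y_k)_{k\ge0}$ and $(z_k)_{k\ge0}$ be tame. Then for $k\ge1$
\begin{gather}
y_{k-1}\le r_k,\qquad\qquad \sum_{0<i<k}y_iz_{k-i}\le r_k,\label{R1}\\
\sum_{i=1}^{k}y_iz_{k+1-i}\le y_1z_k+y_kz_1+r_k,\label{R2}\\
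\sum_{j\ge2}\lambda_{j-1}\sum_{\substack{k_1+\dots+k_j=k\\ k_i\ge1}}e_{k_1}\cdots e_{k_j}\le r_k.\label{R3}
\end{gather}
If $e$ itself is a remainder, then $e_k\le C^k\lambda_{k-1}$ for some $C$.
\end{Lem}
\begin{proof}
By \eqref{Super} and \eqref{FdB}, the series attached to the left-hand sides of \eqref{R1} and \eqref{R3}
are majorized by $y_0+t\hat y$, by $t\hat y\hat z$ and by $t\hat e^2/(1-t\hat e)$.
Each of these is $\ll C+t\Phi(S)$, and $t\Phi(S)\ll\Phi(0)t+S(\Phi(S)-\Phi(0))$.
The terms with $1<i<k$ in \eqref{R2} give a series $\ll(\hat y-y_1)(\hat z-z_1)\ll S^2\Phi(S)$.
If $e$ is a remainder, then $S\ll Ct+S^2\Phi(S)$, and $S$ converges by Lemma \ref{Cauchy}.
\end{proof}

\section{The iterates of a vector field}\label{Sec:Iterates}
Let $\cN$ be a compact smooth manifold with boundary and $w$ a smooth map from $\cN$ to a Euclidean space.
Let $\cA_w$ be the algebra of functions $G(w)$ with $G$ of class $\cU$ near $w(\cN)$.
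Let $Y,X_1,\dots,X_\nu,V_1,\dots,V_n$ be smooth vector fields tangent to $\partial\cN$. We put
$W_i=[V_i,Y]$ and let $Z_1,\dots,Z_{\nu+2n}$ be the list of all $X_j$, $V_i$, $W_i$, with $Z_j=X_j$
for $j\le\nu$. Consider the following conditions.
\begin{enumerate}
\item[(H1)] $[Y,Z_i]=\sum_jc^{ij}Z_j$, where $c^{ij}$ and $Z_jc^{ij}$ belong to $\cA_w$.
\item[(H2)] Each $[V_i,W_i]$ is a combination of $Y$ and the $Z_j$ with smooth coefficients.
\item[(H3)] $Y$ is a combination of the $X_j$, $[X_i,X_j]$ and $V_i$ with smooth coefficients.
\item[(H4)] The components of $V_iw$ belong to $\cA_w$, and
\begin{equation}\label{System}
\sum_jX_j^2w+\gamma^0Yw+\sum_{i\ge1}\gamma^iZ_iw=\sum_jB^jX_jw+b
\end{equation}
with scalars $\gamma^i$, matrices $B^j$ and a vector $b$ over $\cA_w$.
\end{enumerate}

\begin{Prop}\label{Iterates}
If (H1)--(H4) hold, then there are a constant $C$ and a sequence $(\lambda_k)$ of type $\cU$
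satisfying \eqref{Super} such that
\[
\sup_{\cN}|Y^kw|\le C^k\,k!\,\lambda_{k-1},\qquad k\ge1 .
\]
\end{Prop}

\begin{proof}
Fix an integer $s>\frac12\dim\cN$, a smooth positive density, and finitely many vector fields which
span $T\cN$. Let $D_I$ run through their products of length at most $s$, and put
$\ip fg=A\sum_I\int D_If\cdot D_Ig$. The associated norm $\|\cdot\|$ is a norm on $H^s(\cN)$.
We take the constant $A$ so large that $\sup|f|\le\|f\|$ and $\|fg\|\le\|f\|\|g\|$.
If $Z$ is a smooth vector field tangent to $\partial\cN$, then $[D_I,Z]$ has order at most $s$, and
integration by parts produces no boundary terms. Therefore
\begin{equation}\label{Skew}
|\ip{Zf}g+\ip f{Zg}|\le C_Z\|f\|\|g\|,\qquad f,g\in\CC^\infty(\cN).
\end{equation}

For any function $g$ write $g_k=Y^kg/k!$. Thus $(fg)_k=\sum_if_ig_{k-i}$ and $Yg_{k-1}=kg_k$.
We abbreviate $\|Xg\|=\sum_j\|X_jg\|$, and likewise for $V$, $W$ and $Z$. For $k\ge1$ let
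\[
v_k=\sqrt k\,\|w_k\|+\|Ww_{k-1}\|,\qquad e_k=v_k+\|Xw_k\|+\|Vw_k\|,\qquad z_k=\|Zw_{k-1}\|.
\]
Only finitely many functions $G(w)\in\cA_w$ occur in (H1) and (H4). Since $\cU$ is closed under
derivation, the chain rule shows that for each of them
$j\mapsto\sum_{|\alpha|=j+1}\|(\partial^\alpha G)(w)\|/\alpha!$ is of type $\cU$.
By Lemma \ref{Envelope} there is one sequence $(\lambda_k)$ of type $\cU$ satisfying \eqref{Super} and
\begin{equation}\label{Data}
\sum_{|\alpha|=j}\frac{\|(\partial^\alpha G)(w)\|}{\alpha!}\le C\lambda_{j-1},\qquad j\ge1,
\end{equation}
for all these $G$. We use Definition \ref{Tame} with these sequences $\lambda$ and $e$.
By Lemma \ref{Rules} it suffices to show that $e$ is a remainder. All constants below are independent of $k$.

The sequences $v$ and $z$ are tame, and $z_k\le v_k+r_k$. If $g=G(w)$ is one of the functions above,
then Fa\`a di Bruno's formula, \eqref{Data} and \eqref{R3} give
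\begin{equation}\label{Comp}
\|g_k\|\le C\|w_k\|+r_k .
\end{equation}
In particular $(\|g_k\|)$ is tame.

\medskip
\textbf{Step 1: iterated commutators.}
Let $Z_0$ be the identity operator. Put $c^{i0}=-\sum_{j\ge1}Z_jc^{ij}$ for $i\ge1$ and $c^{0j}=0$,
and let $\sC=(c^{ij})_{i,j\ge0}$. Then $[Y,Z_i]f=\sum_{j\ge0}Z_j(c^{ij}f)$.
For a matrix function $\sE$ let $\mathcal D\sE=Y\sE+\sE\sC$, and set
\[
\sE^{(l)}=\mathcal D^l\Id/l!,\qquad Z_i^{(l)}=(\ad Y)^lZ_i/l! .
\]
For $i\ge1$ we have
\begin{equation}\label{TwoForms}
Z_i^{(l)}f=\sum_{j\ge0}Z_j\bigl(\sE^{(l)}_{ij}f\bigr)=\sum_{j\ge1}\sE^{(l)}_{ij}Z_jf .
\end{equation}
The first equality follows by induction on $l$. The second holds because $Z_i^{(l)}$ is a vector field
and hence equals its first order part.

We have $\mathcal D\Id=\sC$ and $\mathcal D(\mathsf F\sE)=(Y\mathsf F)\sE+\mathsf F\,\mathcal D\sE$.
Applying $\mathcal D^l$ to $\sC\cdot\Id$ we obtain
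\[
(l+1)\sE^{(l+1)}=\sum_{i=0}^l\sC_i\,\sE^{(l-i)} .
\]
Let the norm of a matrix be the sum of the norms of its entries. Then $\beta_l=\|\sE^{(l+1)}\|$ and the
tame sequence $c_l=\|\sC_l\|$ satisfy $\beta_l\le c_l+\sum_{i<l}c_i\beta_{l-1-i}$. This gives
\[
\hat\beta\ll\Phi_1(S)+(c_0t+t^2\hat c)\hat\beta\ll\Phi_1(S)+S\Phi_2(S)\hat\beta,
\]
so $\hat\beta\ll\Phi_1(S)/(1-S\Phi_2(S))$ and $\beta$ is tame.
The same recursive inequality, together with \eqref{R1}, \eqref{Comp} and the definition of $\mathcal D$,
now yields
\begin{equation}\label{Beta}
\beta_k\le C\|w_k\|+r_k,\qquad \|Y\sE^{(l)}\|\le(l+1)\beta_l+C\beta_{l-1}\quad(l\ge1).
\end{equation}

By Leibniz' rule $(Z_if)_k=\sum_{l=0}^kZ_i^{(l)}f_{k-l}$. For $f=w$, the terms with $l\ge2$ have total
norm at most $\sum_{0<l<k}\beta_lz_{k-l}\le r_k$. Hence
\begin{equation}\label{First}
\bigl\|(Z_iw)_k-Z_iw_k-[Y,Z_i]w_{k-1}\bigr\|\le r_k,\qquad
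\bigl\|(Z_iw)_k-Z_iw_k\bigr\|\le Cv_k+r_k .
\end{equation}
In particular
\begin{equation}\label{First2}
\|(X_jw)_k\|\le Ce_k+r_k,\qquad \|(Z_iw)_{k-1}\|\le v_k+r_k .
\end{equation}

\medskip
\textbf{Step 2: the fields $V_i$ and $W_i$.} We claim that
\begin{equation}\label{Fibre}
v_k+\|Vw_k\|\le C\sqrt k\,\|w_k\|+r_k .
\end{equation}
Since $[Y,V_i]=-W_i$ and $V_iw$ has components in $\cA_w$, \eqref{First} and \eqref{Comp} give
\begin{equation}\label{Diff}
\|V_iw_k-W_iw_{k-1}\|\le C\|w_k\|+r_k .
\end{equation}
We show that the two terms on the left are almost orthogonal. Fix $i$, let $f=w_{k-1}$, and for
$U_1,U_2,U_3\in\{Y,V_i,W_i\}$ put $\Theta(U_1,U_2,U_3)=\ip{U_1U_2f}{U_3f}$.
Modulo $O(\|Yf\|^2+\|Zf\|^2)$, the expression $\Theta$ is symmetric in its first two arguments by (H1)
and (H2), and antisymmetric in its last two by \eqref{Skew}. Applying these two transpositions
alternately, three times each, restores the order of the arguments and changes the sign.
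So $\Theta=O(\|Yf\|^2+\|Zf\|^2)$, and
\[
|\ip{V_iw_k}{W_iw_{k-1}}|=\frac1k|\Theta(V_i,Y,W_i)|\le Ck\|w_k\|^2+\frac Ck\,z_k^2 .
\]
Squaring \eqref{Diff} and summing over $i$, we find
\[
\|Vw_k\|+\|Ww_{k-1}\|\le C\sqrt k\,\|w_k\|+Ck^{-1/2}v_k+r_k .
\]
For large $k$ the term with $v_k$ can be absorbed, and \eqref{Fibre} follows.
The finitely many other values of $k$ are covered by enlarging the remainder.

\medskip
\textbf{Step 3: the energy estimate.} We claim that
\begin{equation}\label{Energy}
\|Xw_k\|^2\le C(e_k+r_k)(v_k+r_k).
\end{equation}
Call a quantity \emph{admissible} if its modulus has a bound of this form.
We apply $Y^k/k!$ to \eqref{System}, pair the result with $w_k$, and examine the terms.

By \eqref{R1}, \eqref{Comp} and \eqref{First2} we have $\|(\sum_jB^jX_jw+b)_k\|\le Ce_k+r_k$.
So the right-hand side of \eqref{System} gives an admissible contribution.

For the first order terms, \eqref{R2}, \eqref{Comp}, \eqref{First} and \eqref{First2} give
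\begin{align*}
\|(\gamma^iZ_iw)_k-\gamma^iZ_iw_k\|&\le Cv_k+r_k+\sum_{l=1}^k\|\gamma^i_l\|\,\|(Z_iw)_{k-l}\|\le Cv_k+r_k,\\
\|(\gamma^0Yw)_k-\gamma^0Yw_k\|&\le\sum_{l=1}^k(k+1-l)\|\gamma^0_l\|\,\|w_{k+1-l}\|
\le\sqrt k\sum_{l=1}^k\|\gamma_l^0\|v_{k+1-l}\le\sqrt k\,(Cv_k+r_k).
\end{align*}
As $\sqrt k\|w_k\|\le e_k$, the pairings of these differences with $w_k$ are admissible.
Moreover $X_0=\gamma^0Y+\sum_{i\ge1}\gamma^iZ_i$ is a real vector field tangent to $\partial\cN$.
Hence $\ip{X_0w_k}{w_k}=O(\|w_k\|^2)$ by \eqref{Skew}, and this is admissible too.

It remains to consider $X_j^2w$. Fix $j$ and let $q=X_jw$. The first formula in \eqref{TwoForms} gives
\[
(X_jq)_k=X_jq_k+\sum_{i\ge0}Z_ih^i,\qquad h^i=\sum_{l=1}^k\sE^{(l)}_{ji}q_{k-l}.
\]
By \eqref{Skew}, \eqref{First} and \eqref{First2}, the quantity $\ip{X_jq_k}{w_k}+\|X_jw_k\|^2$
is admissible. The sequence $(\|q_k\|)$ is tame, so \eqref{R1} and \eqref{Beta} give
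\begin{align*}
\|h^i\|&\le\sum_{l=1}^k\beta_{l-1}\|q_{k-l}\|\le r_k,\\
\frac1k\|Yh^i\|&\le\sum_{l=1}^k\Bigl((2\beta_l+C\beta_{l-1})\|q_{k-l}\|+\beta_{l-1}\|q_{k+1-l}\|\Bigr)
\le C\beta_k+C\|q_k\|+r_k\le Ce_k+r_k .
\end{align*}
Thus $\ip{h^0}{w_k}$ is admissible. For $i\ge1$ a single integration by parts would produce $Ww_k$,
which $e_k$ does not control. Instead we write $w_k=Yw_{k-1}/k$, apply \eqref{Skew} to $Z_i$,
commute $Z_i$ with $Y$ by (H1), and apply \eqref{Skew} to $Y$. This yields
\[
|\ip{Z_ih^i}{w_k}|\le\frac1k\|Yh^i\|\,z_k+C\|h^i\|\,(\|w_k\|+z_k),
\]
which is admissible. Summing over $j$ proves \eqref{Energy}.

\medskip
\textbf{Step 4: the bracket condition.}
From \eqref{Fibre} and \eqref{Energy} we get $e_k^2\le C(e_k+r_k)(\sqrt k\|w_k\|+r_k)$, and hence
\begin{equation}\label{Almost}
e_k\le C\sqrt k\,\|w_k\|+r_k .
\end{equation}
By (H3), $Yf$ is a finite sum of terms $X_i(\theta X_jf)$, $\theta X_jf$ and $\theta V_if$ with fixed
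smooth functions $\theta$. So \eqref{Skew} gives, for $k\ge2$,
\[
k\|w_k\|^2=\ip{Yw_{k-1}}{w_k}\le C\bigl(\|Xw_{k-1}\|+\|Vw_{k-1}\|\bigr)\bigl(\|Xw_k\|+\|w_k\|\bigr)
\le Ce_{k-1}e_k .
\]
Together with \eqref{Almost} this implies $e_k\le Ce_{k-1}+r_k$. By \eqref{R1}, $e$ is a remainder.
\end{proof}

\section{Equations with symplectic characteristics}\label{Sec:Proof}
We now work under the hypotheses of Theorem \ref{GeneralThm}, with $x_0=0$.

We begin with an observation on case (b). Let $\tilde a_j$ be the analytic fields, and consider a point
of $\Char P$ at which the codimension is $\mu$. Here $\mu\ge1$, because the analytic symbols
$\tilde a_j\cdot\xi$ do not all vanish identically. As $p$ vanishes exactly to second order, their
differentials span the conormal space of $\Char P$. So $\mu$ of them are local defining functions of
$\Char P$. The matrix of the Poisson brackets of these $\mu$ symbols is invertible, since $\Char P$ is
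symplectic.

In both cases it follows that $\omega(0,\xi)\ne0$ for characteristic $\xi$. Hence the vectors $a_j(0)$
and $[a_i,a_j](0)$, $1\le i,j\le\nu$, span $\R^n$. Choose a closed ball $\mathbb B=\{|x|\le\delta\}$
so small that these vectors span at each point of $\mathbb B$ and that all germs in the theorem have
representatives near $\mathbb B$. In case (a) we also require that $\omega^\top\omega+p\Id$ is
positive definite on $\mathbb B\times S^{n-1}$. Put
\[
\cN=\mathbb B\times S^{n-1}\times S^n,\qquad \phi(x)=\delta^2-|x|^2 .
\]
Points of $\cN$ are written $(x,\sigma,\tau)$, and $p$ and $\omega$ are evaluated at $(x,\sigma)$.
The variable $\tau$ is only a parameter. Let $\cA$ be the algebra of functions $G(\sigma,\tau,j^Ku(x))$
on $\cN$, where $K$ is arbitrary and $G$ is of class $\cU$ near the image of $\cN$.
An element of $\cA$ without zeros is invertible in $\cA$.

For $1\le j\le\nu$, $1\le i\le n$ and $v\in\cA^n$ we define
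\[
X_j=\phi L_j,\qquad T_v=\phi^2\,v\cdot\partial_x,\qquad
V_i=\partial_{\sigma_i}-\sigma_i\,\sigma\cdot\partial_\sigma,\qquad
T_i'=\phi^2\partial_{x_i}-\sigma_iT_\sigma .
\]
These fields are tangent to $\partial\cN$ and preserve $\cA$. We have
\begin{equation}\label{Brackets}
\begin{gathered}
{}[X_i,X_j]=T_{[a_i,a_j]}+(L_i\phi)X_j-(L_j\phi)X_i,\qquad [V_i,X_j]=0,\qquad [V_i,T_v]=T_{V_iv},\\
[T_v,X_j]=T_{v'}+\phi\,(v\cdot\partial_x\phi)X_j,\qquad
v'=\phi\bigl((v\cdot\partial_x)a_j-L_jv\bigr)-2(L_j\phi)v .
\end{gathered}
\end{equation}
The bracket of two fields $T_v$ is again of this form, and $[V_i,V_k]$ is a combination of $V_i$ and $V_k$
with coefficients linear in $\sigma$. So the $\cA$-module $\cL$ generated by all $X_j$, $T_v$, $V_i$ is a
Lie algebra.

Let $\cM\subseteq\cL$ be the submodule generated by the $X_j$, $V_i$ and $T_i'$, and let $\equiv$ denote
congruence modulo $\cM$. Then $T_v\equiv(v\cdot\sigma)T_\sigma$. In particular
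$(a_j\cdot\sigma)T_\sigma\equiv T_{a_j}=\phi X_j\equiv0$. If $\cI\subseteq\cA$ is the ideal generated by
$a_1\cdot\sigma,\dots,a_\nu\cdot\sigma$, we conclude that
\begin{equation}\label{Modules}
\cL=\cM+\cA T_\sigma,\qquad \cI\cL\subseteq\cM,\qquad p\in\cI .
\end{equation}

\begin{Lem}\label{Field}
There are $b_j,c_i\in\cA$, independent of $\tau$, such that
$Y^0=T_\sigma+\sum_jb_jX_j+\sum_ic_iV_i$ satisfies $[Y^0,\cM]\subseteq\cM$.
\end{Lem}
\begin{proof}
In case (b), replacing $a_j$ by $\tilde a_j$ changes neither $\cI$ nor the module generated by the $X_j$.
In that case we may therefore assume, in this proof, that the $a_j$ are analytic.
It suffices to consider the generators of $\cM$. For any choice of $b$ and $c$,
\begin{equation}\label{VY}
[V_i,Y^0]-T_i'\ \text{ lies in the module generated by the }X_j\text{ and }V_k .
\end{equation}

Next, \eqref{Brackets} gives
\[
[Y^0,X_j]\equiv\Bigl(\rho_j+\sum_ib_i\omega_{ij}\Bigr)T_\sigma,\qquad
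\rho_j=\phi\,\sigma\cdot(\sigma\cdot\partial_x)a_j-2L_j\phi .
\]
By \eqref{Modules} we need a row vector $b$ such that $\rho+b\omega$ has entries in $\cI$.
In case (a) we take
\[
b=-\rho(\omega^\top\omega+p\Id)^{-1}\omega^\top,\qquad\text{so that}\qquad
\rho+b\omega=p\,\rho(\omega^\top\omega+p\Id)^{-1}.
\]
In case (b) we solve the linear system
$\rho_j+\sum_ib_i\omega_{ij}=\sum_ih_{ij}\,a_i\cdot\sigma$ for analytic functions $b_i$, $h_{ij}$
of $(x,\sigma)$. Near a noncharacteristic point this is trivial. Near a characteristic point, note that
$\rho_j$ is the derivative of $a_j\cdot\xi$ along
$R=\phi\,\xi\cdot\partial_x-2\nabla\phi\cdot\partial_\xi$, and that $\omega_{ij}$ is its derivative
along the Hamiltonian field $H_i$ of $a_i\cdot\xi$, both at $\xi=\sigma$. By the observation at the
beginning of this section there are analytic $b_i$ for which $R+\sum b_iH_i$ is tangent to $\Char P$.
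Then $\rho+b\omega$ vanishes on $\Char P$, so its entries lie in the ideal of the defining functions.
Thus the system is locally solvable near $\mathbb B\times S^{n-1}$. By Cartan's Theorem B in the
real-analytic category \cite{Cartan}, a locally solvable linear system with analytic coefficients has a
global analytic solution.

Finally let $Y'=T_\sigma+\sum b_jX_j$, and choose $c_k\in\cA$, independent of $\tau$, with
$[Y',T_k']\equiv c_kT_\sigma$. Since $\sum\sigma_kT_k'=0$ and $Y'\sigma_k=0$, we have
$(c\cdot\sigma)T_\sigma\equiv0$. By \eqref{Brackets},
$[V_i,T_k']\equiv-(\delta_{ik}-\sigma_i\sigma_k)T_\sigma$. Hence
\[
[Y^0,T_k']\equiv\bigl(c_k-c_k+\sigma_k\,c\cdot\sigma\bigr)T_\sigma\equiv0 .\qedhere
\]
\end{proof}

The next lemma shows that the jets of $u$ solve a closed system whose coupling terms contain only the
derivatives $L_1,\dots,L_\nu$.

\begin{Lem}\label{Prolong}
Let $w=(\sigma,\tau,j^Ku)$. If $K$ is large enough, then there are matrices $\tilde B^j$ and a vector
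$\tilde b$ over $\cA_w$ such that
\[
\sum_{j=1}^\nu L_j^2w+L_0w=\sum_{j=1}^\nu\tilde B^jL_jw+\tilde b .
\]
\end{Lem}
\begin{proof}
Take $K\ge3$ so large that all $a_j$, $\partial_{x_i}a_j$ and $B_j$ have entries in $\cA_w$.
Let $g$ be a component of $w$ other than a derivative of $u$ of order $K$. Then $L_jg=G_j(w)\in\cA_w$ for
$0\le j\le\nu$, and $L_j^2g=G_j'(w)L_jw$ has the required form.

Now let $|\alpha|=K$ and expand $\partial^\alpha[F(j^2u)]=0$ by Fa\`a di Bruno's formula. Derivatives of $u$
of order greater than $K$ arise only when $K$ or $K-1$ differentiations fall on the same factor $j^2u$.
As $K\ge3$, collecting these terms gives
\[
P\,\partial^\alpha u+\sum_{i=1}^n\alpha_i\,(\partial_{x_i}p)(x,\partial)\,\partial^{\alpha-1_i}u\in\cA_w^d ,
\]
where $1_i$ is the $i$-th unit multi-index and the coefficients of $(\partial_{x_i}p)(x,\partial)$ stand on
the left. Since $\partial_{x_i}p=2\sum_j(\partial_{x_i}a_j\cdot\xi)(a_j\cdot\xi)$, we have
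\[
(\partial_{x_i}p)(x,\partial)\,\partial^{\alpha-1_i}u
=2\sum_{j=1}^\nu\sum_{l=1}^n(\partial_{x_i}a_{jl})\,L_j\partial^{\alpha-1_i+1_l}u .
\]
The derivatives $\partial^{\alpha-1_i+1_l}u$ are components of $w$, so the claim follows from \eqref{Form}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GeneralThm}]
For small $\eps>0$ put
\[
\eta=\eps(\tau_1,\dots,\tau_n),\qquad Y=Y^0+p^2T_\eta,\qquad W_i=[V_i,Y].
\]
We verify the hypotheses of Proposition \ref{Iterates}. For $Z\in\cL$ the field
$[p^2T_\eta,Z]=p^2[T_\eta,Z]-2p(Zp)T_\eta$ lies in $\cI\cL\subseteq\cM$. By Lemma \ref{Field},
$[Y,\cM]\subseteq\cM$. By \eqref{VY}, modulo the $X_j$ and $V_k$ we have
\[
W_i=\sum_k(\delta_{ik}+\eps h_{ik})T_k'
\]
with $h_{ik}\in\cA$ independent of $\eps$. Fix $\eps$ so small that this matrix is invertible on $\cN$.
Then the $X_j$, $V_i$ and $W_i$ generate $\cM$, and so $[Y,Z_i]=\sum_jc^{ij}Z_j$ with
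$c^{ij},Z_jc^{ij}\in\cA$.

As $Y\equiv T_\sigma$, we have $\cL=\cM+\cA Y$. This gives (H2), and it shows that
$\phi^2L_0=\gamma^0Y+\sum_{i\ge1}\gamma^iZ_i$ with $\gamma^i\in\cA$.
Since the $a_j$ and $[a_i,a_j]$ span $\R^n$, every $T_v$ is a smooth combination of the fields
$T_{a_j}=\phi X_j$ and $T_{[a_i,a_j]}$. So (H3) follows from \eqref{Brackets}.

Now let $w=(\sigma,\tau,j^Ku)$, with $K$ so large that Lemma \ref{Prolong} applies and that the finitely
many functions $c^{ij}$, $Z_jc^{ij}$, $\gamma^i$ lie in $\cA_w$. Then (H1) holds.
The components of $V_iw$ are polynomials in $\sigma$. Multiplying the equation of Lemma \ref{Prolong} by
$\phi^2$ and using $\phi^2L_j^2=X_j^2-(L_j\phi)X_j$, we obtain \eqref{System}. Thus (H4) holds as well.

Let $g$ be a coordinate $x_i$ or a component of $u$. As $\tau$ runs through $S^n$, the vector $\eta$ fills
the ball $|\eta|\le\eps$. Proposition \ref{Iterates} therefore gives
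\[
\bigl|(Y^0+p^2T_\eta)^kg(x,\sigma)\bigr|\le C^kk!\,\lambda_{k-1},\qquad
x\in\mathbb B,\ \sigma\in S^{n-1},\ |\eta|\le\eps .
\]
For fixed $(x,\sigma)$ the function on the left is a polynomial in $\eta$ of degree at most $k$, whose
homogeneous part of degree $k$ is $(p^2T_\eta)^kg$. The sum of the moduli of the coefficients of such a
polynomial is at most $C_1^k$ times its supremum over $|\eta|\le\eps$, with $C_1=C_1(n,\eps)$; this is seen
by expanding it in products of Chebyshev polynomials on an inscribed cube.

Choose $\sigma_0$ with $p(0,\sigma_0)>0$, put $\psi(x)=p(x,\sigma_0)^2\phi(x)^2$, and let $U$ be a small
neighborhood of $0$ on which $\psi\ge c>0$. For $x\in U$ and small $\eta$, let $\chi_x(\eta)$ be the
image of $x$ under the time one flow of $\psi\,\eta\cdot\partial_x$. The Taylor series of
$g\circ\chi_x$ at $\eta=0$ is
\[
\sum_{k\ge0}\frac1{k!}\,(\psi\,\eta\cdot\partial_x)^kg(x).
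\]
Let $f_x$ and $h_x$ be the Taylor series of $\chi_x-x$ and of $u\circ\chi_x-u(x)$. We have shown that
$f_x^*$ and $h_x^*$ have a convergent majorant independent of $x\in U$. The linear part of $f_x$ is
$\psi(x)\Id$, and the Taylor series of $u-u(x)$ at $x$ is $h_x\circ f_x^{-1}$.
By Lemma \ref{Formal} there is a constant $C_2$ with
\[
|\partial^\alpha u(x)|\le C_2^{|\alpha|}\,\alpha!\,\lambda_{|\alpha|-1}
\le C_2^{|\alpha|}\,|\alpha|!\,\lambda_{|\alpha|},\qquad x\in U,\ |\alpha|\ge1 .
\]
Since $(\lambda_k)$ is of type $\cU$, the function $u$ is of class $\cU$ in $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Write $p(x,\xi)=A(x)\xi\cdot\xi$ with $A$ symmetric of rank $\nu$, and fix $x_0\in\Omega$.
The entries of $A$ belong to $\cU[u]$. After a permutation of the coordinates, the upper left
$\nu\times\nu$ block $A'$ is positive definite near $x_0$. Let $A''$ consist of the first $\nu$ columns
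of $A$. As the rank is $\nu$, the Schur complement of $A'$ vanishes, that is,
$A=A''(A')^{-1}(A'')^\top$. The columns $a_1,\dots,a_\nu$ of $A''(A')^{-1/2}$ are analytic functions of the
entries of $A$, so their entries lie in $\cU[u]$. They are pointwise independent and
$p=\sum(a_j\cdot\xi)^2$.

The scalar operator $P-\sum L_j^2$ has order at most one and coefficients in $\cU[u]$, so $P$ has the form
\eqref{Form}. The functions $a_j\cdot\xi$ define $\Char P$ and have independent differentials.
Hence $\Char P$ is symplectic if and only if $\omega$ is invertible on it, and
Theorem \ref{GeneralThm}(a) applies.
\end{proof}

\section{Levi curvature, variational problems and Monge--Amp\`ere equations}\label{Sec:Examples}

\begin{proof}[Proof of Corollary \ref{LeviCor}]
In the strictly pseudoconvex case we choose the sign of $\varrho$ so that all $\kappa_i>0$.
After a unitary change of coordinates we may assume that locally $\varrho=u(x)-y$, with
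$(x,y)\in\R^{2N+1}\times\R$. Let $\pi$ be the projection to $\R^{2N+1}$, let $J$ be the complex structure,
and let $H=\ker d\varrho\cap J\ker d\varrho$. The $\kappa_i$ are the eigenvalues of the Hermitian form
\[
v\longmapsto\frac{D^2\varrho(v,v)+D^2\varrho(Jv,Jv)}{4|\nabla\varrho|},\qquad v\in H .
\]
The space $H$ depends analytically on $Du$, and $s_j(\kappa)$ is, up to sign, a coefficient of the
characteristic polynomial. So $s_j(\kappa)-g(z,\mathbf n)=0$ is an equation \eqref{Eq} of class $\cU$.

Let $v_1,\dots,v_N$ be a unitary basis of eigenvectors. Replacing $D^2u$ by $D^2u+t\,\xi\otimes\xi$ and
differentiating at $t=0$, we find
\[
p(x,\xi)=\frac1{4|\nabla\varrho|}\sum_{i=1}^N\frac{\partial s_j}{\partial\kappa_i}(\kappa)
\Bigl((\xi\cdot\pi v_i)^2+(\xi\cdot\pi Jv_i)^2\Bigr).
\]
Under either hypothesis all $\partial s_j/\partial\kappa_i$ are positive. Thus $p$ is nonnegative of rank
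$2N$, and $\Char P$ is the annihilator of $\pi H$ without the zero section. Since the Levi form is
nondegenerate, $\pi H$ is a contact distribution, so $\Char P$ is symplectic.
Theorem \ref{MainThm} shows that $u$ is of class $\cU$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{HilbertCor}]
The Euler--Lagrange equation is of class $\cU$. With a suitable sign, its linearization has the principal
symbol $\sum_{i,j}f_{\zeta_i\zeta_j}\,(a_i\cdot\xi)(a_j\cdot\xi)$. This form is nonnegative of rank $\nu$.
Its characteristic set is defined by the functions $a_j\cdot\xi$ and is symplectic by the hypothesis
on $\omega$. So Theorem \ref{MainThm} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{MACor}]
Put $\tilde g=g(j^1u)$. The Hessian of $u$ is semidefinite and nowhere zero. Near a given point we may
thus assume $u_{22}\ne0$. With $F=\pm(\det D^2u-g^2)$, the sign being that of $u_{22}$, the equation gives
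\[
p=|u_{22}|^{-1}\bigl((u_{22}\xi_1-u_{12}\xi_2)^2+\tilde g^2\xi_2^2\bigr).
\]
Hence $P$ has the form \eqref{Form} with
\[
L_1=|u_{22}|^{-1/2}(u_{22}\partial_1-u_{12}\partial_2),\qquad L_2=|u_{22}|^{-1/2}\,\tilde g\,\partial_2 .
\]
At a characteristic point we have $\xi_2\neq0$ and $\tilde g=0$, and $L_1$ spans $\ker D^2u$. There
$\omega_{12}=|u_{22}|^{-1/2}(L_1\tilde g)\,\xi_2\ne0$, so Theorem \ref{GeneralThm}(a) applies.
\end{proof}

\end{document}
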